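\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newcommand\sO{{\mathcal O}}
\newcommand\sU{{\mathcal U}}
\newcommand\bR{{\mathbb R}}
\newcommand\bZ{{\mathbb Z}}
\newcommand\bC{{\mathbb C}}
\newcommand\bQ{{\mathbb Q}}
\newcommand\fg{{\mathfrak g}}
\newcommand\fu{{\mathfrak u}}
\newcommand\bs{\overline{\sigma}}

\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{setup}[theorem]{Setup}
\newtheorem{can}[theorem]{Conventions and Notations}

\title{The algebraic dimension of generalised hyperk\"ahler manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle
\tableofcontents

\section{Introduction}

Let $X$ be a compact K\"ahler manifold of dimension $2n$ such that
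$$H^0(X,\Omega^2_X)=\bC\sigma\qquad\text{and}\qquad \sigma^n\not\equiv 0 .$$
As in Campana--Oguiso--Peternell \cite[\S 2]{COP10}, we call $X$ a \emph{generalised hyperk\"ahler manifold}; in \cite{Ca26} the name is ``irreducible bimeromorphically symplectic''. The form $\sigma$ may degenerate along a divisor. The class contains the hyperk\"ahler manifolds and the resolutions of the primitive symplectic varieties of \cite{BL22}. It also contains manifolds with no symplectic model at all. For instance, if $S$ is a non-algebraic properly elliptic surface with $p_g=1$ and $b_1=0$, then $S^{[n]}$ is a generalised hyperk\"ahler manifold of Kodaira dimension $n$.

Our subject is the algebraic dimension $a(X)$. The starting point is the following conjecture of Oguiso, see \cite[Conjecture 1.1]{COP10}.

\begin{conjecture}\label{conj}
A hyperk\"ahler manifold of dimension $2n$ has algebraic dimension $0$, $n$ or $2n$. In the second case its algebraic reduction is given by a holomorphic Lagrangian fibration.
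\end{conjecture}

In \cite{COP10} this is proved for $n=2$, and for all $n$ assuming the existence of certain K\"ahler minimal models. It is now a theorem, since the hyperk\"ahler SYZ conjecture has been proved by OpenAI \cite{OAIa} and by Engel and Mauri \cite{EM26}. More precisely, $a(X)=2n$, $n$, $0$ according as the Beauville form on the N\'eron--Severi group is hyperbolic, parabolic, elliptic. All this work requires $\sigma$ to be non-degenerate everywhere, and so does Chen's study of the Moishezon property in Fujiki's class \cite{Ch26}. For generalised hyperk\"ahler manifolds, \cite{COP10} describes the possible fibres of the algebraic reduction, but not their dimension.

We show that the answer is the same for all generalised hyperk\"ahler manifolds. The three cases have to be told apart without the Beauville lattice. For any compact K\"ahler manifold $X$ with $H^0(X,\Omega_X^2)=\bC\sigma\ne0$, let $T\subset H^2(X,\bQ)$ be the smallest sub-Hodge structure with $\sigma\in T_\bC$. We say that $X$ is
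\begin{itemize}
\item \emph{hyperbolic} if $T$ is polarisable;
\item \emph{parabolic} if $T$ contains a non-zero rational $(1,1)$-class;
\item \emph{elliptic} otherwise.
\end{itemize}
Polarisable Hodge structures are semisimple, so these cases are disjoint. They are bimeromorphically invariant. On a hyperk\"ahler manifold $T=NS(X)^\perp$, and one recovers the usual cases.

\begin{theorem}\label{main}
Let $X$ be a generalised hyperk\"ahler manifold of dimension $2n$. Then $a(X)=2n$, $n$, $0$ according as $X$ is hyperbolic, parabolic, elliptic.

In the parabolic case the algebraic reduction $f:X\dashrightarrow B$ is almost holomorphic, and no proper subvariety of $X$ dominates $B$. The general fibre is a Lagrangian abelian variety, along which $\sigma$ is non-degenerate.
\end{theorem}

\begin{corollary}\label{sing}
Conjecture \ref{conj} holds for every primitive symplectic variety $X$ of dimension $2n$. Moreover $a(X)=n$ if and only if the Beauville form is degenerate on $NS(X)$.
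\end{corollary}

The upper bounds in Theorem \ref{main} come from a result in which $\sigma$ may have any rank.

\begin{theorem}\label{bounds}
Let $X$ be a compact K\"ahler manifold of dimension $d$ with $H^0(X,\Omega^2_X)=\bC\sigma$, where $\sigma$ has generic rank $2r>0$.
\begin{enumerate}
\item $X$ is projective if and only if it is hyperbolic.
\item If $X$ is elliptic, then $a(X)\le d-2r$.
\item If $X$ is parabolic, then $a(X)\le d-r$.
\end{enumerate}
\end{theorem}

Products of hyperk\"ahler manifolds with projective spaces show that both bounds are sharp for all $d\geq 2r$. For hyperk\"ahler manifolds, (1) is a form of Huybrechts' projectivity criterion \cite{Hu03}, while (2) and (3) are \cite[Theorem 1.4 (1), (2)]{COP10}.

Theorem \ref{bounds} is the main new step. In place of deformation theory and Ricci-flat metrics we use the Hodge group of $H^2(X,\bQ)$, which need not be reductive here; the polarised case is due to Zarhin \cite{Za83}. Invariance under this group gives a differential equation for the volumes of all subvarieties, which replaces Fujiki's relations \cite{Fu87}. As in \cite{Hu03}, the theorem of Demailly and P\u aun then turns such relations into K\"ahler classes.

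Theorem \ref{bounds}, and the description of $f$ when $a(X)=n$, rest on classical results only. The inequality $a(X)\ge n$ in the parabolic case, and Corollary \ref{sing}, also use minimal model and abundance theorems from the recent preprints \cite{OAIb,OAIc,OAId,MZ26}. What we take from them is stated in Theorems \ref{mmp} and \ref{genab}. We regard Corollary \ref{sing} as an application of those theorems. The additional difficulty in Theorem \ref{main} is that $X$ may have positive Kodaira dimension.

Section 2 collects facts on nef classes, and section 3 studies the Hodge group. Theorem \ref{bounds} is proved in section 4. Section 5 treats parabolic manifolds with $a(X)>0$. In section 6 we exclude the parabolic case with $a(X)=0$ and complete the proofs.

\section{Nef classes and fibrations on K\"ahler manifolds}

\begin{can}
(1) Manifolds are connected, and subvarieties are compact and irreducible. In this section $X$ is a compact K\"ahler manifold of dimension $d$. The letter $\omega$ denotes a K\"ahler class. We use rational coefficients for $NS(X)=H^2(X,\bQ)\cap H^{1,1}(X)$.

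(2) A class is \emph{nef} if it lies in the closure of the K\"ahler cone. A product $\Theta$ of $k$ nef classes is represented by a closed positive current. Hence $\Theta\neq0$ if and only if $\int\Theta\,\omega^{d-k}>0$. For $x$ nef we put $\nu(x)=\max\{k: x^k\ne0\}$.

(3) A manifold of dimension at least $2$ is \emph{simple} if no proper subvariety of positive dimension passes through its very general point. We call $X$ \emph{semi-simple} if some compact K\"ahler manifold maps generically finitely onto both $X$ and a product of simple manifolds. Then $a(X)=0$, and no curve passes through a very general point $x\in X$. The factors of the product give simple subvarieties through $x$ whose tangent spaces span $T_xX$.
\end{can}

We shall need the following part of \cite[Theorem 2.3 and Corollary 2.5]{COP10}.

\begin{theorem}\label{cop}
Let $X$ be a non-projective generalised hyperk\"ahler manifold.
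\begin{enumerate}
\item If $X\dashrightarrow Y$ is a fibration and $\dim Y<\dim X$, then $Y$ is Moishezon.
\item The very general fibre of the algebraic reduction is Moishezon or semi-simple. In particular $X$ is semi-simple if $a(X)=0$.
\end{enumerate}
\end{theorem}

The next three lemmas are known in substance. The second is the exchange property of Lorentzian polynomials \cite{BH20}, and the third goes back to Dinh and Sibony \cite{DS04}.

\begin{lemma}\label{index}
Let $\Theta$ be a product of $k\le d-2$ nef classes, and put $Q(u,v)=\int\Theta\,uv\,\omega^{d-k-2}$ on $H^{1,1}(X,\bR)$. Let $x,y$ be nef with $\Theta x\neq0$ and $\Theta xy=0$. Then $Q(y,\cdot)=c\,Q(x,\cdot)$ for some real $c$.
\end{lemma}

\begin{proof}
By the mixed Hodge index theorem \cite{DN06} and a passage to the limit, $Q$ has at most one positive eigenvalue. So, modulo the kernel of $Q$, a positive semi-definite subspace has dimension at most one. The span of $x$ and $y$ is positive semi-definite, and $x$ is not in the kernel because $Q(x,\omega)>0$.
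\end{proof}

\begin{lemma}\label{aug}
Let $\Xi$ be a product of nef classes and let $u_1,\dots,u_k,z$ be nef. If $\Xi u_1\cdots u_k\ne0$ and $\Xi z^{k+1}\neq0$, then $\Xi u_1\cdots u_kz\ne0$.
\end{lemma}

\begin{proof}
We use induction on $k$, the case $k=0$ being trivial. Put $\Theta=\Xi u_2\cdots u_k$. The induction hypothesis gives $\Theta z\ne0$. Applied with $\Xi z$ in place of $\Xi$, it then gives $\Theta z^2\neq0$. If $\Theta u_1z=0$, Lemma \ref{index} yields $Q(z,z)=c\,Q(u_1,z)=0$, a contradiction.
\end{proof}

\begin{lemma}\label{ds}
Let $g$ be a linear automorphism of $H^{1,1}(X,\bR)$ preserving the K\"ahler cone and the form $\int x^d$. Let $e_1,\dots,e_s$ be nef eigenvectors of $g$ with pairwise distinct eigenvalues. Then $\sum\nu(e_i)\le d$.
\end{lemma}

\begin{proof}
We show by induction on the degree that every monomial dividing $\prod e_i^{\nu(e_i)}$ is non-zero. This is clear for pure powers. Any other monomial has the form $\Theta xy$, where $x,y$ are two different $e_i$, and $\Theta x\ne0\ne\Theta y$ by induction. Let $k$ be the degree of $\Theta$. The polynomials
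$$p_x(\omega)=\int\Theta x\,\omega^{d-k-1},\qquad p_y(\omega)=\int\Theta y\,\omega^{d-k-1}$$
are positive on the K\"ahler cone.

Suppose $\Theta xy=0$. We claim that $p_y/p_x$ is constant. This is clear if $k=d-1$. Otherwise Lemma \ref{index} gives $dp_y=c(\omega)\,dp_x$ at each $\omega$, and Euler's identity gives $c=p_y/p_x$, which proves the claim. But replacing $\omega$ by $g\omega$ multiplies $p_y/p_x$ by the quotient of the eigenvalues of $x$ and $y$. This is a contradiction.
\end{proof}

\section{The Hodge group and the K\"ahler cone}

\begin{setup}\label{setup}
(1) In sections 3 and 4, $X$ is as in Theorem \ref{bounds}. We write $H=H^2(X,\bQ)$ and $NS=NS(X)$. A sub-Hodge structure of $H$ either contains $T$ or lies in $NS$. For a subvariety $Z\subset X$, let $2r(Z)$ be the generic rank of $\sigma|_{Z_{\rm reg}}$.

(2) Let the unit circle act on $H^{p,q}$ by $z^{p-q}$. The \emph{Hodge group} $G$ is the smallest algebraic subgroup of $GL(H)$ defined over $\bQ$ whose real points contain this circle. It is connected, and it fixes every rational tensor fixed by the circle. The $G$-stable subspaces of $H$ are the sub-Hodge structures, and $H^G=NS$. For every subvariety $Z$ of dimension $m$, including $X$, the form
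\begin{equation}\label{form}
(x_1,\dots,x_m)\mapsto\int_Zx_1\cdots x_m
\end{equation}
is therefore $G$-invariant.

(3) The complexified Lie algebra of $G$ decomposes as $\bigoplus\fg^k$, where $\fg^k$ maps $H^{p,q}$ to $H^{p+k,q-k}$ and $\overline{\fg^k}=\fg^{-k}$. If $D\in\fg^{-2}$, then $D\sigma=c\bs$, and the invariance of \eqref{form} at $(\sigma,\sigma,\omega,\dots,\omega)$ gives $c\int\sigma\bs\omega^{d-2}=0$. Hence $\fg^{\pm2}=0$. We define $W\subset T_\bR\cap H^{1,1}$ by
$$W_\bC=\fg^{-1}\sigma+\fg^{1}\bs .$$
Let $C$ be the identity component of the centraliser of the circle in $G(\bR)$. Its complexified Lie algebra is $\fg^0$.

(4) By \cite{DP04}, the K\"ahler cone is a connected component of the set of $\beta\in H^{1,1}(X,\bR)$ with $\int_Z\beta^{\dim Z}>0$ for all $Z$. In particular $C$ preserves the K\"ahler cone.
\end{setup}

For a subvariety $Z$ of dimension $m$ and $\beta\in H^{1,1}$ put
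$$b_j(\beta)=\frac{\int_Z(\sigma\bs)^j\beta^{m-2j}}{(j!)^2\,(m-2j)!},\qquad P_Z(\beta,u)=\sum_{j\geq 0} b_j(\beta)\,u^j,$$
with $b_j=0$ for $2j>m$. For a K\"ahler class $\omega$ we have $b_j(\omega)>0$ if $j\le r(Z)$, and $b_j(\omega)=0$ otherwise.

\begin{proposition}\label{pde}
There is a unique bilinear pairing $q:W\times H^{1,1}(X,\bR)\to\bR$ such that for all $Z$ and all $\alpha\in W$
\begin{equation}\label{eqpde}
\partial_\alpha P_Z(\beta,u)=q(\alpha,\beta)\,\partial_uP_Z(\beta,u).
\end{equation}
Extended $\bC$-bilinearly, it has the following properties.
\begin{enumerate}
\item $D\beta=-q(D\sigma,\beta)\,\bs$ for $D\in\fg^{-1}$ and $\beta\in H^{1,1}$. Thus $\beta$ is killed by $\fg^{1}$ and $\fg^{-1}$ if and only if $q(W,\beta)=0$.
\item $q$ is symmetric on $W$, and negative definite on $\{\alpha\in W:q(\alpha,\omega)=0\}$.
\item For $\alpha\in W$ and $s(t)=t\,q(\alpha,\omega)+\frac{t^2}{2}q(\alpha,\alpha)$ we have
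$$\frac1{m!}\int_Z(\omega+t\alpha)^m=P_Z(\omega,s(t)).$$
If $s\ge0$ on $[0,t_0]$, then $\omega+t_0\alpha$ is a K\"ahler class.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $D\in\fg^{-1}$. Write $D\sigma=\alpha$ and $D\beta=-\lambda(\beta)\bs$, and note that $D\bs=0$. For $2j<m$, apply the invariance of \eqref{form} to $j+1$ copies of $\sigma$, $j$ copies of $\bs$ and $m-2j-1$ copies of $\beta$. This gives
$$(j+1)\int_Z\alpha(\sigma\bs)^j\beta^{m-2j-1}=(m-2j-1)\,\lambda(\beta)\int_Z(\sigma\bs)^{j+1}\beta^{m-2j-2}.$$
Thus $\partial_\alpha b_j=(j+1)\lambda\, b_{j+1}$, which also holds trivially for $2j\ge m$. In other words, $\partial_\alpha P_Z=\lambda\,\partial_uP_Z$.

The pairs $(\alpha,\lambda)$ satisfying this equation for all $Z$ form a complex vector space, stable under conjugation. Moreover $\alpha$ determines $\lambda$, since $b_1\ne0$ for $Z=X$. This proves the existence and uniqueness of $q$, and (1).

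For (2) take $Z=X$ and differentiate twice:
$$\partial_\alpha\partial_{\alpha'}b_0(\beta)=q(\alpha',\alpha)\,b_1(\beta)+2\,q(\alpha,\beta)\,q(\alpha',\beta)\,b_2(\beta).$$
Symmetry follows. If $q(\alpha,\omega)=0$, then $\partial_\alpha b_0(\omega)=0$, so $\alpha$ is primitive. For $\alpha\neq0$ the Hodge index theorem then gives $q(\alpha,\alpha)\,b_1(\omega)=\partial_\alpha^2b_0(\omega)<0$.

Finally $s'(t)=q(\alpha,\omega+t\alpha)$, so \eqref{eqpde} shows that $P_Z(\omega+t\alpha,u-s(t))$ does not depend on $t$. Hence it equals $P_Z(\omega,u)$, and $u=s(t)$ gives the formula in (3). The right hand side of that formula is positive when $s(t)\ge0$, so the last assertion follows from \ref{setup}(4).
\end{proof}

For a nef class $\alpha$, let $\nu(\alpha|_Z)$ be the degree of $t\mapsto\int_Z(\omega+t\alpha)^{\dim Z}$.

\begin{corollary}\label{nef}
Let $0\ne\alpha\in W$ with $q(\alpha,\alpha)\ge0$. After a change of sign, $\alpha$ is nef, and for every subvariety $Z$
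$$\nu(\alpha|_Z)=\begin{cases}2r(Z)&\text{if }q(\alpha,\alpha)>0,\\ r(Z)&\text{if }q(\alpha,\alpha)=0.\end{cases}$$
\end{corollary}

\begin{proof}
By \ref{pde}(2) we may assume $q(\alpha,\omega)>0$. By \ref{pde}(3), $\omega+t\alpha$ is K\"ahler for all $t\geq0$. It remains to observe that $P_Z(\omega,\cdot)$ has degree $r(Z)$, and that $s$ has degree $2$, respectively $1$.
\end{proof}

\begin{proposition}\label{par}
$X$ is parabolic if and only if $q$ is degenerate on $W$. In that case the kernel is spanned by a nef class $\ell\in(T\cap NS)_\bR$, and $\nu(\ell|_Z)=r(Z)$ for all $Z$. Otherwise $G$ is reductive.
\end{proposition}

\begin{proof}
Let $K$ be the kernel of $q|_W$. By \ref{pde}(2), $\dim K\le1$. By \ref{pde}(1), $K_\bC$ consists of the elements of $W_\bC$ killed by $\fg^{\pm1}$. As $\fg^0$ preserves $W_\bC$ and normalises $\fg^{\pm1}$, the space $K_\bC$ is $G$-stable.

Suppose $K\neq0$. The conjugates of $K_\bC$ under ${\rm Aut}(\bC)$ are $G$-stable lines, so each has pure Hodge type. The lines $\bC\sigma$ and $\bC\bs$ are not $G$-stable, because $W\ne0$. So the span of the conjugates has type $(1,1)$. It is defined over $\bQ$, whence $K\subset(T\cap NS)_\bR$. Thus $X$ is parabolic, and Corollary \ref{nef} provides $\ell$.

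Suppose $K=0$. Let $U$ be the unipotent radical of $G$ and $\fu$ its Lie algebra. Then $\fu T$ is a proper sub-Hodge structure of $T$, so it lies in $NS$. For $D\in\fu_\bC\cap\fg^{-1}$ we obtain $D\sigma\in W_\bC\cap NS_\bC\subset K_\bC=0$, and so $D=0$ by \ref{pde}(1). By conjugation, $\fu_\bC\subset\fg^0$. Hence the circle centralises $U$, and by minimality so does $G$. A Levi decomposition of $G$ is therefore a direct product. The projection $G\to U$ is trivial on the circle, so $U=1$.

Thus $G$ is reductive, and $T\cap NS$ has a $G$-stable complement in $T$. The complexification of this complement contains $\sigma$, so $T\cap NS=0$.
\end{proof}

\begin{proposition}\label{proj}
If $q$ is negative definite on $W$ (possibly $W=0$) and $C$ is compact, then $X$ is projective.
\end{proposition}

\begin{proof}
Choose $\alpha\in W$ with $q(W,\omega+\alpha)=0$. Then $s(t)=-q(\alpha,\alpha)(t-t^2/2)$ is non-negative on $[0,1]$. So $\omega+\alpha$ is a K\"ahler class killed by $\fg^{\pm1}$. The set of such classes is convex and $C$-stable. Averaging over $C$, we find one which is also killed by $\fg^0$, and hence lies in $NS_\bR$. A nearby rational class is K\"ahler, and Kodaira's theorem applies.
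\end{proof}

\section{Bounds for the algebraic dimension}

\begin{setup}\label{setup2}
The type of $X$, the numbers $r$ and $a=a(X)$, and projectivity are bimeromorphic invariants of compact K\"ahler manifolds. So we may assume that the algebraic reduction $f:X\to B$ is holomorphic with connected fibres, and that $B$ is smooth and projective. Let $h$ be the pull-back of a very ample class on $B$. Then $\nu(h)=a$. For $0\le k\le a$ the class $h^k$ is that of a non-zero effective cycle $Z_k$, and $h^a$ is a positive multiple of the class of any smooth fibre $F$.
\end{setup}

\begin{proof}[Proof of Theorem \ref{bounds}]
(1) If $X$ is projective, then $H$ is polarisable, and so is $T$.

Conversely let $\psi$ be a polarisation of $T$, rescaled by a real number so that $\psi(\sigma,\bs)=1$. It is $G$-invariant, and negative definite on $T_\bR\cap H^{1,1}$. For $D\in\fg^{-1}$ and $\beta\in W$,
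$$\psi(D\sigma,\beta)=-\psi(\sigma,D\beta)=q(D\sigma,\beta).$$
So $q=\psi$ is negative definite on $W$, and $G$ is reductive by \ref{par}. A $G$-stable complement of $T$ lies in $NS$, hence $G$ acts faithfully on $T$. The group $C$ preserves $\psi$ and the Hodge decomposition of $T$, so it is compact. Now apply \ref{proj}.

\smallskip
(2) Let $X$ be elliptic. By (1), \ref{par} and \ref{proj}, the group $G$ is reductive and one of the following cases occurs.

\smallskip
\emph{Case 1: $q(\alpha,\alpha)>0$ for some $\alpha\in W$.} We take $\alpha$ nef, as in \ref{nef}. For $0\le k\le a$ put $\nu_k=\max\{j:h^k\alpha^j\ne0\}$. By \ref{nef}, applied to the components of $Z_k$, every $\nu_k$ is even, and $\nu_0=2r$.

Let $k<a$ and $\nu_k\geq2$. Starting from $h^k\cdot h\ne0$, repeated use of Lemma \ref{aug} with $\Xi=h^k$ and $z=\alpha$ gives $h^{k+1}\alpha^{\nu_k-1}\neq0$. By parity, $\nu_{k+1}\ge\nu_k$. Hence $2r\le\nu_a\le d-a$.

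\smallskip
\emph{Case 2: $C$ is not compact.} The centraliser of the circle in $G_\bR$ is reductive with non-compact real points, so it contains a non-trivial split torus. Thus $C$ contains a one-parameter group $g_t=\exp(tA)$ with $A\neq0$ diagonalisable over $\bR$. The operator $A$ multiplies $\sigma$ and $\bs$ by the same real number. If $A$ vanished on $H^{1,1}$, the invariance of $\int\sigma\bs\omega^{d-2}$ would force $A=0$. So $A$ is non-zero on $H^{1,1}$.

Let $\lambda_+$ and $\lambda_-$ be its largest and smallest eigenvalues there. For general $\omega$, the limits
$$x_\pm=\lim_{t\to\pm\infty}e^{-\lambda_\pm t}g_t\omega$$
are non-zero nef eigenvectors. Expand $\omega$ into eigenvectors in the inequality $\int x_\pm\omega^{d-1}>0$. By invariance, $-\lambda_\pm$ is a sum of $d-1$ eigenvalues. As the eigenvalues are not all zero, $\lambda_+>0>\lambda_-$. In particular $x_\pm\notin NS_\bR$.

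Now consider the set of $x\in H_\bC$ with $x^r=0$. Since $\sigma^r\ne0$ in cohomology, this set lies in $H^{1,1}$. It is also stable under ${\rm Aut}(\bC)$, so it lies in $NS_\bC$. Therefore $\nu(x_\pm)\ge r$. Lemma \ref{ds}, applied to $g_1$ and $x_+,x_-,h$ (omitting $h$ if $a=0$), gives $2r+a\le d$.

\smallskip
(3) Let $\ell$ be as in \ref{par}, so that $\nu(\ell)=r$. Put $\rho=\nu(\ell+h)$. By Lemma \ref{aug},
$$\ell^rh^{\rho-r}=\ell^r(\ell+h)^{\rho-r}\neq0 .$$
So some component $Z$ of $Z_{\rho-r}$ has $r(Z)=r$. Hence $2r\le\dim Z=d-\rho+r$, and
\begin{equation}\label{rho}
\max(a,r)\le\rho\le d-r.
\end{equation}
This proves (3).
\end{proof}

In the situation of (3), Lemma \ref{aug} also gives $h^a\ell^{\rho-a}=h^a(\ell+h)^{\rho-a}\ne0$, whereas $h^a\ell^{\rho-a+1}=0$. Thus $r(F)=\nu(\ell|_F)=\rho-a$. Together with \eqref{rho} this proves:

\begin{corollary}\label{rank}
Let $X$ be a parabolic generalised hyperk\"ahler manifold of dimension $2n$, with $f$ as in \ref{setup2}. Then $\nu(\ell+h)=n$, and $r(F)=n-a$ for every smooth fibre $F$.
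\end{corollary}

\section{Lagrangian algebraic reductions}

In this section $X$ is a parabolic generalised hyperk\"ahler manifold of dimension $2n$. We keep the notation $f$, $h$, $\ell$, $a$. We already know that $a\le n$, and we begin with the case of equality.

\begin{theorem}\label{lag}
If $a(X)=n$, then the algebraic reduction has all the properties listed in Theorem \ref{main}.
\end{theorem}

\begin{proof}
We first work on an arbitrary model as in \ref{setup2}. Let $D$ be a prime divisor. Then $\nu(\ell|_D)=r(D)<n$, so $\int_D\ell^n\omega^{n-1}=0$.

For $0\le i<n$ put $\Theta_i=\ell^ih^{n-1-i}$. We have $\Theta_i\ell\ne0$ by Lemma \ref{aug}, and $\Theta_i\ell h=0$ by \ref{rank}. Lemma \ref{index} gives
$$\int_D\ell^ih^{n-i}\omega^{n-1}=c_i\int_D\ell^{i+1}h^{n-i-1}\omega^{n-1}.$$
Hence $\int_Dh^n\omega^{n-1}=0$, that is, $D$ does not dominate $B$. Any proper subvariety is the image of a divisor on a higher model, so no proper subvariety dominates $B$.

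A general fibre $F$ therefore avoids the exceptional locus over the original manifold, and the original map is almost holomorphic. It also avoids the zeroes of $\sigma^n$. By \ref{rank} it is Lagrangian, so $T_F\simeq N_F^*$ is trivial and the K\"ahler manifold $F$ is a torus. Finally $F$ is projective by an argument of Voisin (see \cite{Ca06}): the image of $H^2(X,\bQ)$ in $H^2(F,\bQ)$ has type $(1,1)$, and its real span contains a K\"ahler class.
\end{proof}

To rule out $0<a<n$ we use the following results.

\begin{theorem}[\cite{OAIb,OAIc,MZ26}]\label{mmp}
\leavevmode
\begin{enumerate}
\item Let $(Y,\Gamma)$ be a compact K\"ahler log canonical pair with effective rational boundary. If $K_Y+\Gamma$ is nef, it is semi-ample.
\item Let $F$ be a compact K\"ahler manifold with $a(F)=0$ and $H^0(F,K_F)\ne0$. Then $F$ is bimeromorphic to a normal compact K\"ahler space with canonical singularities and trivial canonical sheaf.
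\end{enumerate}
\end{theorem}

Part (1) is the main theorem of \cite{OAIc}, whose subadditivity hypothesis is proved in \cite{OAIb}. In (2), the bundle $K_F$ has numerical dimension zero by \cite[Theorem 2.13 and Proposition 2.9]{OAIc}. So $F$ has a minimal model by \cite[Theorem 6.3]{MZ26}; see also \cite{HL26}. The canonical sheaf of this model is torsion by (1) and has a non-zero section, so it is trivial.

\begin{theorem}\label{gap}
If $a(X)>0$, then $a(X)=n$.
\end{theorem}

\begin{proof}
Suppose $0<a<n$. We work in the setup \ref{setup2}. Let $F$ be a very general fibre and $m=2n-a$ its dimension.

\smallskip
(1) \emph{The Hodge structure $H^2(F,\bQ)$ is not semisimple.}
By \ref{rank}, $\ell|_F\ne0$. So the image $T_F$ of $T$ in $H^2(F,\bQ)$ contains a non-zero rational $(1,1)$-class. If the line spanned by this class had a complement in $T_F$, its preimage would be a proper sub-Hodge structure of $T$ whose complexification contains $\sigma$. This is impossible.

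In particular $F$ is not projective, hence not Moishezon. By \ref{cop}(2), $F$ is semi-simple and $a(F)=0$.

\smallskip
(2) \emph{$H^1(F,\sO_F)\neq0$.}
Consider a point of a smooth fibre at which $\sigma$ is non-degenerate. By \ref{rank}, the restriction of $\sigma$ to the tangent space of the fibre has a kernel of dimension at least $m-2(n-a)=a$. This is the codimension of the fibre, so the tangent space contains its $\sigma$-orthogonal.

Let $t$ be a local coordinate function on $B$ near $f(F)$. Define a meromorphic vector field $v$ near $F$ by $\iota_v\sigma=f^*dt$. By the above, $v$ is tangent to the fibres. Since
$$\iota_v\sigma^n=n\,f^*dt\wedge\sigma^{n-1}$$
is holomorphic, $v\otimes\sigma^n$ is a holomorphic section of $T_{X/B}\otimes K_X$ near $F$. It restricts to a non-zero section of $T_F\otimes K_F=\Omega_F^{m-1}$. Hence $h^{m-1}(F,\sO_F)>0$.

Moreover $\sigma^n$ gives a non-zero section of $K_F$. Let $F'$ be the model provided by \ref{mmp}(2). It has rational singularities, so it is Cohen--Macaulay, and Serre duality gives
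$$h^1(F,\sO_F)=h^1(F',\sO_{F'})=h^{m-1}(F',\sO_{F'})=h^{m-1}(F,\sO_F)>0 .$$

\smallskip
(3) \emph{$F$ is bimeromorphic to a torus.}
As $a(F)=0$, the Albanese map $F\to A$ is surjective with connected fibres \cite[\S 13]{Ue75}. The relative Albanese reduction \cite{Ca85} is a factorisation $X\dashrightarrow Y\to B$ of $f$ which induces this map on $F$. By (2), $\dim Y>\dim B=a(X)$, so $Y$ is not Moishezon. By \ref{cop}(1), $\dim Y=\dim X$. Thus $F\to A$ is bimeromorphic.

\smallskip
(4) The torus $A$ is semi-simple, so its tangent space at a very general point is spanned by those of simple subvarieties. These have algebraic dimension zero, so they are translates of subtori \cite[\S 10]{Ue75}. Hence $A$ is a sum of subtori which have no non-trivial subtori, and the Hodge structure $H^1(A,\bQ)$ is semisimple. Its Hodge group is then reductive, so $H^2(A,\bQ)=\bigwedge^2H^1(A,\bQ)$ is semisimple as well. But $H^2(F,\bQ)$ is the direct sum of $H^2(A,\bQ)$ and the span of the exceptional divisors. This contradicts (1).
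\end{proof}

\section{Isotropic classes on symplectic varieties}

A \emph{primitive symplectic variety} is a normal compact K\"ahler space $X$ of dimension $2n$ with $H^1(X,\sO_X)=0$ and $H^0(X_{\rm reg},\Omega^2)=\bC\sigma$, where $\sigma$ is symplectic and extends to a resolution. It has canonical singularities. We use the following facts from \cite{BL22}.
\begin{itemize}
\item $H^2(X,\bQ)$ is a sub-Hodge structure of the second cohomology of any resolution, and $\sigma\in H^2(X,\bC)$. It carries the Beauville form $q_X$, of signature $(3,b_2-3)$, and $\int x^{2n}$ is a positive constant times $q_X(x)^n$. In particular $T=NS(X)^\perp$.
\item The small locally trivial deformations $X_s$ are primitive symplectic and have a simultaneous resolution $\tilde X_s$. The period map $s\mapsto[\sigma_s]$ identifies their parameter space with an open subset of the quadric $q_X=0$.
\item $X$ is projective if and only if $q_X$ takes a positive value on $NS(X)$.
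\end{itemize}
We also need a special case of generalised abundance.

\begin{theorem}[\cite{OAId}]\label{genab}
On a projective variety with canonical singularities and trivial canonical sheaf, every nef $\bQ$-Cartier divisor is numerically equivalent to a semi-ample $\bQ$-divisor.
\end{theorem}

The last step towards Theorem \ref{main} is:

\begin{theorem}\label{iso}
Let $X$ be a primitive symplectic variety. If there is a class $0\neq\ell\in NS(X)$ with $q_X(\ell)=0$, then $a(X)>0$.
\end{theorem}

We shall find a Lagrangian fibration on a projective deformation and return to $X$ by semicontinuity. This strategy is familiar in the smooth case, see \cite{SV25}. The use of Lagrangian tori together with Theorem \ref{cop} comes from \cite{GLR13}. The next lemma is a case of Voisin's stability theorem \cite{Vo92}. We give the proof because our ambient manifolds are not compact.

\begin{lemma}\label{voisin}
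Let $\sU\to\Delta$ be a holomorphic submersion of manifolds, with a relative holomorphic symplectic form $(\sigma_s)$. Let $Y$ be a compact Lagrangian torus of dimension $n$ in the fibre over $t$. Assume that, in a differentiable trivialisation near $Y$, the class of $\sigma_s$ restricts to zero in $H^2(Y,\bC)$ for all $s$ near $t$. Then a neighbourhood of $Y$ in $\sU$ is covered by Lagrangian tori in the fibres.
\end{lemma}

\begin{proof}
Pull the family back to $S=\Delta\times\bC^n$. Let $S_k$ be the $k$-th infinitesimal neighbourhood of $(t,0)$, and let $I$ be the ideal of $S_k$ in $S_{k+1}$. Suppose that $Y$ has been extended to a Lagrangian $Y_k$ over $S_k$.

Using Darboux coordinates, choose local Lagrangian extensions $Y^i$ over $S_{k+1}$, and relative primitives $\lambda_i$ of $\sigma$ vanishing along $Y^i$. On overlaps, $Y^j$ differs from $Y^i$ by a normal field. Contraction with $\sigma$ turns it into a closed $1$-form $\theta_{ij}$ on $Y$ with coefficients in $I$, and $\theta_{ij}=\lambda_i|_{Y^j}$.

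Write $\lambda_i-\lambda_j=dg_{ij}$ with $g_{ij}=0$ on $Y_k$. Since $dg_{ij}$ vanishes along $Y$, the function $g_{ij}$ has the same restriction $\gamma_{ij}\in\sO_Y\otimes I$ to every local extension of $Y_k$, and $d\gamma_{ij}=\theta_{ij}$. The constants
$$g_{ij}+g_{jl}+g_{li}=\gamma_{ij}+\gamma_{jl}+\gamma_{li}$$
form a \v Cech cocycle which represents, up to sign, the $(k+1)$-jet of $[\sigma_s]|_Y$. So $(\theta_{ij})$ lies in the kernel of
$$H^1(Y,\Omega^1_{Y,\rm closed})\otimes I\to H^2(Y,\bC)\otimes I .$$
This map is injective, because $H^1(Y,\bC)\to H^1(Y,\sO_Y)$ is onto. Hence the $Y^i$ can be corrected by closed forms so that they glue to a Lagrangian $Y_{k+1}$.

At the first step we may add global $1$-forms, and so arrange that the induced map $\bC^n\to H^0(Y,N_Y)=H^0(Y,\Omega_Y^1)$ is bijective. Artin's approximation theorem \cite{Ar68}, applied to the relative Douady space, now gives a family of submanifolds over a neighbourhood of $(t,0)$ with the same first order term. As $N_Y$ is trivial, its total space maps to $\sU$ by a local isomorphism along $Y$. The members are tori. On each of them $\sigma_s$ is a holomorphic form with zero class, hence zero.
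\end{proof}

\begin{proof}[Proof of Theorem \ref{iso}]
Let $\Delta$ be a small polydisc around $0$ in the smooth hypersurface $q_X(\sigma_s,\ell)=0$ of the locally trivial deformation space. We identify all the groups $H^2(X_s,\bQ)$.

\smallskip
(1) \emph{There is a rational $c>0$ such that $(X_s,cD)$ is klt for every $s\in\Delta$ and every effective $\bQ$-Cartier $\bQ$-divisor $D$ on $X_s$ whose class lies in a fixed ball around $\ell$.}

Choose K\"ahler forms on the $\tilde X_s$ varying smoothly over $\overline\Delta$. The pull-backs $\tilde D$ have bounded volume. By Lelong's inequality their multiplicities are bounded uniformly. Choose $c$ so that all multiplicities of $c\tilde D$ are less than $1$. Then $(\tilde X_s,c\tilde D)$ is klt, and so is $(X_s,cD)$ because $X_s$ is canonical.

\smallskip
(2) \emph{There is $t\in\Delta$ such that $X_t$ is projective and every curve $\Gamma\subset X_t$ has $\ell\cdot\Gamma=0$ or $|\ell\cdot\Gamma|>8n/c$.}

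Use $q_X$ to view $\Lambda=H_2(X,\bZ)/{\rm torsion}$ as a lattice in $H^2(X,\bQ)$. Fix a real $(1,1)$-class $x_0$ with $q_X(\ell,x_0)\ne0$. For $x$ in a small ball around $x_0$ in $H^2(X,\bR)$, the period
$$\sigma-\frac{q_X(\sigma,x)}{q_X(\ell,x)}\,\ell$$
lies in $\Delta\cap x^\perp$. This ball generates an open cone in $H^2(X,\bR)/\bR\ell$. The cone contains infinitely many primitive vectors of $\Lambda/(\Lambda\cap\bQ\ell)$, and $|q_X(\ell,\cdot)|$ is unbounded on them. So there is $R\in\Lambda$ with
$$|q_X(\ell,R)|>8n/c,\quad \Delta\cap R^\perp\ne\emptyset,\quad \Lambda\cap(\bQ\ell+\bQ R)=(\Lambda\cap\bQ\ell)+\bZ R .$$
For very general $t\in\Delta\cap R^\perp$ we have $NS(X_t)=\bQ\ell+\bQ R$. This plane is indefinite, so $X_t$ is projective. The class of a curve lies in $\Lambda\cap NS(X_t)$, so $\ell\cdot\Gamma\in q_X(\ell,R)\,\bZ$.

\smallskip
(3) \emph{After a change of sign, $\ell$ is nef on $X_t$.}

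Let $A$ be ample on $X_t$, and choose the sign so that $q_X(\ell,A)>0$. For rational $\delta>0$ the class $M=\ell+\delta A$ has $q_X(M)>0$. A very general locally trivial deformation of $(X_t,M)$ is projective of Picard number one, so $M$ or $-M$ is ample there. By semicontinuity, $M$ or $-M$ is big on $X_t$. Since $M\cdot A^{2n-1}>0$, it is $M$. Thus $M$ is the class of an effective $\bQ$-Cartier $\bQ$-divisor $D_\delta$.

Suppose that $\ell$ is negative on an extremal ray of $\overline{NE}(X_t)$. For small $\delta$, the pair $(X_t,cD_\delta)$ is klt by (1), and $2D_\delta\le\ell<0$ on this ray. By the cone theorem \cite[Theorem 3.7]{KM98}, the ray contains a curve $\Gamma$ with $-cD_\delta\cdot\Gamma\le4n$. Then $0<-\ell\cdot\Gamma\le8n/c$, contradicting (2).

\smallskip
(4) \emph{$a(X_s)>0$ for all $s\in\Delta$ near $t$.}

By Theorem \ref{genab}, $\ell$ is the pull-back of an ample class under a fibration of $X_t$. Since $\int\ell^nx^n$ is a positive constant times $q_X(\ell,x)^n$, the base has dimension $n$. By \cite[Theorem 3]{Sc20}, a general fibre $Y$ is a Lagrangian abelian variety in the smooth locus of $X_t$.

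The same formula shows that $\int_Y(A+x)^n$ does not depend on $x\in\ell^\perp$. By the Hodge index theorem on $Y$, the real $(1,1)$-classes in $\ell^\perp$ restrict to zero. So do $\sigma_t$ and $\bs_t$. Thus all of $\ell^\perp$ restricts to zero, and in particular $[\sigma_s]|_Y=0$ for $s\in\Delta$.

By Lemma \ref{voisin}, for $s$ near $t$ a non-empty open subset of $\tilde X_s$ is covered by Lagrangian tori. They are projective, as in the proof of \ref{lag}, and hence covered by curves. So $\tilde X_s$ is not semi-simple, and $a(X_s)>0$ by \ref{cop}(2).

\smallskip
(5) Every class $\xi\in H^2(\tilde X_0,\bZ)$ which stays of type $(1,1)$ on all of $\Delta$ comes from a line bundle $\mathcal M_\xi$ on the total space of the family $(\tilde X_s)$. As $H^1(\tilde X_s,\sO)=0$, every line bundle on a very general $\tilde X_s$ is the restriction of some $\mathcal M_\xi$. By (4) and Baire's theorem, one of the countably many analytic sets
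$$\{s\in\Delta: h^0(\tilde X_s,\mathcal M_\xi)\ge2\}$$
has an interior point. It is then all of $\Delta$, and $a(X)>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Theorems \ref{bounds}, \ref{lag} and \ref{gap}, it remains to exclude a parabolic $X$ with $a(X)=0$. If $n=1$, the intersection form on $NS(X)$ would be negative definite \cite{BHPV04}, whereas the class in \ref{par} has $\ell^2=0$. So let $n\ge2$.

If $H^1(X,\sO_X)\ne0$, the Albanese map of $X$ is onto a torus of algebraic dimension zero, hence of dimension at least $2$. Such a torus has a non-zero holomorphic $2$-form of square zero. Its pull-back is a non-zero multiple of $\sigma$, contradicting $\sigma^2\neq0$. So $H^1(X,\sO_X)=0$.

Let $X'$ be the model of $X$ given by \ref{mmp}(2). On $X'_{\rm reg}$ the form $\sigma^n$ is a non-zero section of a trivial bundle, so it vanishes nowhere. Holomorphic forms on $X'_{\rm reg}$ extend to a resolution \cite{KS21}. Hence $X'$ is primitive symplectic. A non-zero class in $T\cap NS(X')$ is isotropic, since $T=NS(X')^\perp$. Theorem \ref{iso} gives $a(X)>0$, a contradiction.
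\end{proof}

\begin{proof}[Proof of Corollary \ref{sing}]
Since $T=NS(X)^\perp$, a resolution of $X$ is parabolic exactly when $q_X$ is degenerate on $NS(X)$. By Theorem \ref{main}, we only have to show that in this case the algebraic reduction has a holomorphic model.

The space $T\cap NS(X)$ is an isotropic line. By \ref{par} it is spanned by the class of a line bundle $L$ which is nef on a resolution, and hence on $X$ \cite[\S 2]{DHP24}. Let $X'\to X$ be a crepant $\bQ$-factorial model, obtained from a projective resolution by the relative minimal model program \cite{DHP24}. It is primitive symplectic with the same $T$, so $q_{X'}$ is negative semi-definite on $NS(X')$ with kernel spanned by $L$.

We now argue as in \cite[Theorem 3.1]{COP10}. Take a resolution $\pi:\tilde X\to X'$ as in \ref{setup2}, and put $M=\pi_*h$. Then $\pi^*M=h+E$ with $E$ effective and exceptional. By the projection formula, $q_{X'}(M)$ is a positive multiple of
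$$\int_{\tilde X}(h+E)\,h\,(\sigma\bs)^{n-1}\ge0 .$$
So $M$ is a positive rational multiple of $L$. As $H^1(X',\sO_{X'})=0$, there is a divisor $D\in|kL|$ on $X$ for some $k>0$. For small rational $\varepsilon>0$ the pair $(X,\varepsilon D)$ is klt, and \ref{mmp}(1) shows that $L$ is semi-ample. The associated fibration has a projective base of dimension $\nu(L)=n=a(X)$. It is therefore the algebraic reduction, and it is Lagrangian by Theorem \ref{main}.
\end{proof}

\end{document}
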